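# Depth, Size and the Converging Time of Oriented Trees

Claude

*Autonomous unpublished manuscript*

## Abstract

Every oriented spanning tree of a network has the optimal eigenratio $R=1$, yet different trees synchronize at very different speeds. Simulations have suggested that the depth alone fixes the converging time $T$. In this letter we derive $T$ for the nonlinear Kuramoto model with identical oscillators, coupling strength $\sigma$ and uniformly random initial phases. For any tree with $N$ nodes and depth $d$ we prove that $\sigma T=d+O(\sqrt{d\ln N}+\ln N)$ and that $\sigma T=\ln N+O(d)$. The depth law therefore holds, with slope exactly one, when $\ln N\ll d$, and this condition cannot be weakened. When $\ln N\gg d$ the size decides. In addition, we prove that the shortest spanning tree is the fastest of all weightings of the network with the same maximal input strength, up to an absolute constant factor. The competitors may contain loops, negative weights and time-dependent weights.

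## 1. Introduction

How easily a population of oscillators synchronizes depends on the network that couples them. The usual measure is the Laplacian eigenratio $R=\lambda_N/\lambda_2$ [1]. Nishikawa and Motter showed that oriented spanning trees with normalized inputs attain the minimum $R=1$, and they noticed that these networks can have long transients [2].

Zeng, Hu and Di asked what controls this transient [3]. From simulations of Kuramoto oscillators on trees with up to 100 nodes, they concluded that the converging time grows roughly linearly with the depth and does not depend on the size. They proposed the shortest spanning tree, rooted at the center of the network, as the optimal structure. Zhou, Zhao and Zhou also identified the depth as the main factor in more general acyclic networks [4].

Later theory has treated the problem near synchrony or without estimating the time. Linearization gives asymptotic rates [5] and shows that a phase signal travels along a chain at unit speed [6]. Dieci, Elia and Pugliese recently minimized the largest Jordan block, which governs the linear transient, among banded Laplacians with $R=1$ [7]. For the nonlinear model, synchronization has been proved on directed networks from restricted initial phases [8,9]. Delabays, Jacquod and Dörfler proved it on acyclic networks from almost all initial phases [10], with no bound on the time needed. Random phases are far from the linear regime: neighbors can be almost antipodal, and the phase can wind many times along a branch.

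In this letter we give what is, to our knowledge, the first proof of a converging-time law for trees from random phases. It gives the constant in the depth law and the exact range in which that law holds. We then extend the optimality of the shortest spanning tree, up to a constant, from trees to all networks. One step follows a program of Groisman, De Vita, Fernández Bonder and Zhang for the undirected ring [11]. They observed that a phase difference never leaves $[-\pi/2,\pi/2]$, and they argued that all differences enter this interval within a logarithmic time, leaving weakly dependent windings. We prove the directed version, obtaining the entrance time by a different method.

## 2. Result

### 2.1. The two factors affecting the converging time

Let $G$ be a connected graph with $N\ge2$ nodes, and consider

$$\dot\theta_i=\omega+\sigma\sum_jA_{ij}(t)\sin(\theta_j-\theta_i),\qquad \sum_j|A_{ij}(t)|\le1. \tag{1}$$

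A *coupling scheme* on $G$ is a choice of real, piecewise continuous weights $A_{ij}(t)$ that obey this bound, vanish off the edges of $G$, and do not depend on the phases. An *oriented tree* has $A_{ij}=1$ if $j$ is the parent of $i$, and $A_{ij}=0$ otherwise. The initial phases are independent and uniform on the circle.

Write $\|x\|$ for the distance from $x$ to $2\pi\mathbb Z$, and put $\Delta(t)=\max_{i,j}\|\theta_i(t)-\theta_j(t)\|$. For $0<\varepsilon\le1/2$, the converging time is

$$T_\varepsilon=\inf\{t\ge0:\ \Delta(t')\le\varepsilon\text{ for all }t'\ge t\}.$$

Ref. [3] monitors the order parameter $r(t)$ instead. We use $\Delta$ because a fixed threshold on $r$ cannot detect a few late nodes in a large network. The two are related by $\Delta^2/(5N^2)\le1-r\le\Delta^2/2$.

**Theorem 1.** *There is an absolute constant $C$ with the following property. Take any oriented tree with $N$ nodes and depth $d$, and put $L=\ln(N/\varepsilon)$. Then each of the following holds with probability at least $1-\varepsilon$:*

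(a) $|\sigma T_\varepsilon-d|\le C(\sqrt{dL}+L)$;

(b) $\sigma T_\varepsilon\le\ln N+6d+4\ln(1/\varepsilon)$;

(c) $\sigma T_\varepsilon\ge\ln N-\ln\big(4\ln(1/\varepsilon)\big)$.

For fixed $\varepsilon$ and large $N$, the time $\sigma T_\varepsilon$ is thus always of order $d+\ln N$. It is asymptotic to $d$ if $\ln N=o(d)$, and to $\ln N$ if $d=o(\ln N)$.

We prove (b) and (c) in Sec. 2.2. The slope one in (a) needs more, because a twist $\varphi$ per edge slows the front by the factor $\sin\varphi/\varphi$. Section 2.3 shows that random twists cancel, and Sec. 2.4 deduces (a). From now on we rescale time and rotate the frame so that $\sigma=1$ and $\omega=0$. The letters $C$ and $c$ denote positive absolute constants that may change from line to line.

### 2.2. Capture of the edges

We begin with a bound of Lieb–Robinson type [12], valid for every scheme.

**Lemma 1.** *Suppose that, outside a set $Z$ of nodes, $\theta$ and $\tilde\theta$ obey the same equations (1) and have the same initial phases. If $\operatorname{dist}(i,Z)\ge n$ and $t\le n/4$, then $\|\theta_i(t)-\tilde\theta_i(t)\|\le\pi e^{-n/8}$.*

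*Proof.* Put $\delta_i=\|\theta_i-\tilde\theta_i\|\le\pi$. Outside $Z$ we have $\dot\delta_i\le\delta_i+\max_{j\sim i}\delta_j$ almost everywhere. By induction on $m$, $\delta_i(t)\le\pi e^tt^m/m!$ whenever $\operatorname{dist}(i,Z)\ge m$. For $t\le m/4$ this is at most $\pi(e^{5/4}/4)^m\le\pi e^{-m/8}$. ∎

A node of a tree feels only its ancestors. Each path from the root therefore evolves like the beginning of an infinite chain $0,1,2,\dots$ in which $\theta_0$ is constant. With $\varphi_j=\theta_j-\theta_{j-1}$, $s_j=\sin\varphi_j$ and $s_0=0$,

$$\dot\theta_j=-s_j,\qquad\dot\varphi_j=s_{j-1}-s_j. \tag{2}$$

Let $\mathcal F_j$ be generated by the initial phases of nodes $0,\dots,j$. Modulo $2\pi$, $\varphi_j(0)$ is uniform and independent of $\mathcal F_{j-1}$.

Since $|s_{j-1}|\le1$, each *window* $[-\pi/2,\pi/2]+2\pi n$ is forward invariant for $\varphi_j$. We call edge $j$ *captured* once $\varphi_j$ lies in a window, and we write $\kappa_j$ for the time at which this happens.

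**Lemma 2.** *For $t>0$ and $\Lambda\ge0$,*

$$\tfrac12e^{-t}\le\mathbb P(\kappa_j>t\mid\mathcal F_{j-1})\le\frac1{\pi t}, \tag{3}$$

$$\mathbb P\Big(\kappa_j>t,\ \int_0^t|s_j|\le\Lambda\ \Big|\ \mathcal F_{j-1}\Big)\le\tfrac12e^{\Lambda-t}. \tag{4}$$

*Moreover, $M_k(t)=\sum_{j=1}^k\|\varphi_j(t)\|$ is nonincreasing, and*

$$\int_t^\infty|s_k|\le M_k(t). \tag{5}$$

*Proof.* Fix the ancestors. The map $\varphi_j(0)\mapsto\varphi_j(t)$ is increasing, with derivative $\exp(-\int_0^t\cos\varphi_j)$. The initial values in $(\pi/2,3\pi/2)$ that are uncaptured at time $t$ form an interval $I$, which is mapped onto $(\pi/2,3\pi/2)$. On $I$ the derivative equals $\exp\int_0^t|\cos\varphi_j|$, which lies between $\exp(t-\int_0^t|s_j|)$ and $e^t$. This gives (4) and the lower bound in (3).

Now take two solutions that start in $I$, with gap $g\in(0,\pi)$ and midpoint $\mu$. Up to time $t$ we have $|\mu-\pi|\le(\pi-g)/2$, so

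$$\dot g=-2\cos\mu\,\sin(g/2)\ge2\sin^2(g/2).$$

Hence the positive quantity $\cot(g/2)$ decreases at rate at least one, and $g(0)\le2/t$. This proves the upper bound in (3).

Finally, (2) gives $\frac{d}{dt}\|\varphi_j\|\le|s_{j-1}|-|s_j|$ almost everywhere. Summing over $j$ gives $\dot M_k\le-|s_k|$. ∎

After capture the dynamics preserves order. We use the following principle, which is immediate by induction on $j$.

**(P)** Suppose that $w_0(t)\le0$ for $t\ge t_0$, that $w_j(t_0)\le0$, and that $\dot w_j\le a_j(t)(w_{j-1}-w_j)$ with $0\le a_j\le1$. Then $w_j(t)\le0$ for all $t\ge t_0$.

Let $\Pi_x$ be a Poisson variable with mean $x$, so that $\frac d{dx}\mathbb Ef(\Pi_x)=\mathbb E[f(\Pi_x+1)-f(\Pi_x)]$.

**Lemma 3.** *Suppose edges $1,\dots,k$ are captured at time $t_0$. Choose real values of the phases with $\theta_0=0$ and $|\varphi_j(t_0)|\le\pi/2$. Assume $|\theta_j(t_0)|\le q(j+m)$ for $j\le k$, where $0<q\le\pi/2$ and $m\ge0$. Then, for $j\le k$ and $t\ge t_0$,*

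$$|\theta_j(t)|\le q\,\mathbb E(k+m-\Pi_x)_+,\qquad x=(t-t_0)\frac{\sin q}{q}.$$

*Proof.* Put $U_j=q\,\mathbb E(j+m-\Pi_x)_+$ and $u_j=U_j-U_{j-1}\in[0,q]$. By concavity of the sine, $\dot U_j=-u_j\sin q/q\ge-\sin u_j$. So $w_j=\theta_j-U_j$ satisfies

$$\dot w_j\le\sin u_j-\sin\varphi_j=a_j(w_{j-1}-w_j).$$

Here $a_j\in[0,1]$, because $u_j$ and $\varphi_j$ lie in $[-\pi/2,\pi/2]$. By (P), $\theta_j\le U_j\le U_k$. The same argument applies to $-\theta$. ∎

*Proof of Theorem 1(b).* By (5), $\int_0^\infty|s_j|\le\pi d$ on every edge. By (4), all edges are captured at $t_0=\pi d+\ln(N/2\varepsilon)$ with probability at least $1-\varepsilon$. Apply Lemma 3 on every path, with $q=\pi/2$ and $m=0$. Since $u_+\le e^{u-1}$,

$$|\theta_j(t)|\le\frac\pi2\exp\Big[d-1-\frac2\pi(1-e^{-1})(t-t_0)\Big].$$

This is at most $\varepsilon/2$ once $t-t_0\ge\frac52\big(d+\ln(1/\varepsilon)+0.15\big)$, which gives (b). ∎

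*Proof of Theorem 1(c).* If $T_\varepsilon\le t$, every edge is captured at time $t$. Reveal the initial phases in order of depth and use (3) at each node. This gives

$$\mathbb P(T_\varepsilon\le t)\le(1-e^{-t}/2)^{N-1}\le\exp(-Ne^{-t}/4)\qquad(t\ge0),$$

and (c) follows. ∎

### 2.3. Cancellation of the random twists

The system (2) is an upwind scheme for the conservation law $\varphi_t+(\sin\varphi)_x=0$, and (5) is its usual $L^1$ estimate [13]. The next proof uses a discrete form of Tartar's compensated compactness argument [14]. It also uses McDiarmid's inequality [15]: if changing one of $n$ independent variables changes a function by at most $b$, then the function deviates from its mean by more than $y$ with probability at most $2\exp(-2y^2/nb^2)$.

**Lemma 4.** *Let $\eta=1/20$. For all large $k$, $\ \mathbb P(M_k(\eta k)>\eta k)\le e^{-ck}$.*

*Proof.* Let $\tau\ge1$ be a constant, to be fixed at the end.

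*Step 1: the state at time $\tau$.* Call an edge *bad* if it is not captured at time $\tau$, and let $B$ be the number of bad edges among $1,\dots,k$. By (3) and Azuma's inequality, $\mathbb P(B>k/\tau)\le e^{-ck/\tau^2}$.

Put $Y_j=\sum_{i=1}^j\arcsin(\sin\varphi_i(\tau))$. The symmetry $\theta\mapsto-\theta$ gives $\mathbb EY_j=0$. By Lemma 1, changing one initial phase changes $Y_j$ by at most $C\tau$. Hence

$$\mathbb P\big(\max_{j\le k}|Y_j|>k/\tau\big)\le2ke^{-ck/\tau^4}.$$

For the rest of the proof assume $B\le k/\tau$ and $\max_{j\le k}|Y_j|\le k/\tau$. Choose real phases with $\theta_0=0$ and $|\varphi_j(\tau)|\le\pi$. Then $|\theta_j(\tau)|\le|Y_j|+\pi B\le(1+\pi)k/\tau$.

*Step 2: the phases stay bounded.* For $t\ge\tau$, invariance of the windows gives $|\varphi_j|\le\pi/2$ on good edges and $|\varphi_j|\le5\pi/2$ on bad ones. Let $b_j$ count the bad edges among $1,\dots,j$, and put $h_j=\theta_j-3\pi b_j$.

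On a bad edge $h_j<h_{j-1}$. So a maximum of $h_0,\dots,h_k$ occurs either at $j=0$ or at a good edge with $0\le\varphi_j\le\pi/2$. In both cases $\dot h_j\le0$, and therefore $\max_jh_j$ is nonincreasing. Treating $-\theta$ in the same way, we get

$$|\theta_j(t)|\le H:=14k/\tau\qquad(j\le k,\ t\ge\tau).$$

*Step 3: two identities.* All sums run over $1\le j\le k$. From (2),

$$\frac d{dt}\sum(1-\cos\varphi_j)=-\tfrac12s_k^2-\tfrac12\sum\dot\varphi_j^2,\qquad\text{so}\qquad\int_0^\infty\sum\dot\varphi_j^2\le4k. \tag{6}$$

Next put $f(\varphi)=\int_0^\varphi|\sin u|\,du$ and $Q_j=s_j|s_j|/2$. The function $s|s|/2$ has the 1-Lipschitz derivative $|s|$. Hence $|Q_{j-1}-Q_j|\le|\dot\varphi_j|$ and

$$\frac d{dt}f(\varphi_j)=|s_j|(s_{j-1}-s_j)=Q_{j-1}-Q_j+O(\dot\varphi_j^2).$$

Let $\Psi=\sum\theta_jf(\varphi_j)$. Summation by parts gives $\sum\theta_j(Q_{j-1}-Q_j)=\sum\varphi_jQ_{j-1}-\theta_kQ_k$, and so

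$$\dot\Psi=-\sum\big[s_jf(\varphi_j)-\varphi_jQ_j\big]+\sum\varphi_j(Q_{j-1}-Q_j)-\theta_kQ_k+O\Big(H\sum\dot\varphi_j^2\Big).$$

On a bad edge the square bracket is bounded. On a good edge it equals

$$\sin^2\varphi_j\Big(\tan\frac{|\varphi_j|}2-\frac{|\varphi_j|}2\Big)\ge\frac{|\varphi_j|^5}{60}.$$

It follows that, for $t\ge\tau$,

$$\sum\|\varphi_j\|^5\le-60\dot\Psi+C\Big(B+\sum|\dot\varphi_j|+H+H\sum\dot\varphi_j^2\Big). \tag{7}$$

*Step 4: averaging.* Integrate (7) over $[\tau,\eta k]$, whose length $\ell$ is at least $\eta k/2$ for large $k$. We have $|\Psi|\le CkH$. By (6) and the Cauchy–Schwarz inequality, $\int\sum|\dot\varphi_j|\le2k\sqrt\ell$. Therefore

$$\frac1{k\ell}\int_\tau^{\eta k}\sum\|\varphi_j\|^5\,dt\le C\Big(\frac1\tau+\frac1{\sqrt k}\Big),$$

with $C$ independent of $\tau$. Fix $\tau$ so large that the right side is at most $\eta^5$ for all large $k$. By Hölder's inequality, $M_k(t)\le\eta k$ at some time $t\le\eta k$. Since $M_k$ is nonincreasing, the lemma follows. ∎

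To *cut* the chain at node $l$ means to freeze that node at its initial phase. We mark the resulting solution with a tilde. The differences $\tilde\varphi_{l+1},\tilde\varphi_{l+2},\dots$ form a copy of the original process, independent of $\mathcal F_l$.

**Lemma 5.** *If $i=0$ or $0\le i\le j-4t-2$, then $\mathbb P(\kappa_j>t\mid\mathcal F_i)\le Ce^{-ct}$.*

*Proof.* We may assume that $t$ is large. Put $n=\lceil4t\rceil+1$ and cut at $l=\max(j-n,0)$, so that $l\ge i$. Edge $j$ is among the first $n$ edges of the cut chain. By Lemma 4 and (5),

$$\int_0^\infty|\tilde s_j|\le\eta n+\eta n=n/10$$

outside an event of probability at most $e^{-cn}$ that is independent of $\mathcal F_i$. If $l=0$, then $s_j=\tilde s_j$. Otherwise Lemma 1 gives $|s_j-\tilde s_j|\le2\pi e^{-t/2}$ on $[0,t]$. Outside that event we thus have $\int_0^t|s_j|\le t/2$, and (4) completes the proof. ∎

Every edge is almost surely captured. We can therefore choose the real value of $\varphi_j$ so that it ends in the window $[-\pi/2,\pi/2]$. With this choice, put $X_j=\varphi_j(0)$ and $S_j=X_1+\dots+X_j$. Then $|X_j|\le3\pi/2$, $X_j$ is $\mathcal F_j$-measurable, and $\mathbb EX_j=0$ by symmetry.

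**Lemma 6.** *For all $q,a>0$, $\ \mathbb P\big(|S_j|>qj+a+C\text{ for some }j\big)\le2e^{-cqa}$.*

*Proof.* We first show that

$$|\mathbb E(X_j\mid\mathcal F_i)|\le Ce^{-c(j-i)}\qquad(i<j). \tag{8}$$

We may assume that $t=(j-i-2)/4$ is large. Cut at $i$. Then $\tilde X_j$ has mean zero and is independent of $\mathcal F_i$.

Start the true and the cut difference on edge $j$ from the same real value $\tilde X_j$. By Lemma 1 and continuity, they stay less than $\pi$ apart on $[0,t]$. If both are captured by time $t$, they lie in the same window, and so $X_j=\tilde X_j$. Lemma 5, applied to both chains, gives $\mathbb P(X_j\ne\tilde X_j\mid\mathcal F_i)\le Ce^{-ct}$. This proves (8).

Following Gordin [16], put $W_j=S_j+\sum_{l>j}\mathbb E(X_l\mid\mathcal F_j)$. This is a martingale with $W_0=0$. By (8), $|W_j-S_j|\le C$, and the increments are bounded by an absolute constant $K$. For $\lambda=2q/K^2$, Hoeffding's lemma shows that $e^{\lambda(\pm W_j-qj)}$ are supermartingales. By the maximal inequality, each exceeds $e^{\lambda a}$ at some $j$ with probability at most $e^{-\lambda a}$. ∎

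### 2.4. Propagation of the synchronized front

We use the Chernoff bounds $\mathbb P(\Pi_x\le x-y)\le e^{-y^2/2x}$ and $\mathbb P(\Pi_x\ge x+y)\le e^{-y^2/2(x+y)}$.

*Proof of Theorem 1(a).* If $L\ge d$, the claim follows from (b). So let $L<d$. By Lemma 5 we can fix $t_0=C_1L$ such that $\mathbb P(\kappa_j>t_0)\le\varepsilon/(40N)$ for every edge and $\pi e^{-t_0/2}\le\varepsilon/2$.

*Upper bound.* Take $q=(L/d)^{1/4}$ and $a=C_2L/q$. Choose $C_2$ so that the event in Lemma 6 has probability at most $\varepsilon/(10N)$. There are at most $N$ paths from the root. So, outside an event of probability $\varepsilon/8$, all edges are captured at time $t_0$, and on every path

$$|\theta_j(t_0)|\le|S_j|+t_0\le q(j+m),\qquad m=C\sqrt{dL}.$$

Here we set $\theta_0=0$ and used $|\dot\theta_j|\le1$. Lemma 3 gives $|\theta_j(t)|\le(d+m)\,\mathbb P(\Pi_x<d+m)$. This is at most $\varepsilon/2$ for $x\ge x_0:=d+m+C_3\sqrt{dL}$, provided $C_3$ is large. Since $q/\sin q\le1+q^2$,

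$$T_\varepsilon\le t_0+x_0(1+q^2)\le d+C\sqrt{dL}.$$

*Lower bound.* Take a path of length $d$. Let $\tilde\theta$ be the solution in which the root phase is replaced by an independent uniform one. Then $\tilde\theta_d(t)$ is independent of $\theta_0$. Outside an event of probability $\varepsilon/20$, all edges of both chains are captured at time $t_0$.

Put $n=\lceil4t_0\rceil$, $y=C_4\sqrt{dL}$ and $t_1=d-n-y$. If $t_1<t_0$, then $d\le C\sqrt{dL}$ and there is nothing to prove. Assume $t_1\ge t_0$.

Choose real phases with all $\varphi_j(t_0)$ and $\tilde\varphi_j(t_0)$ in $[-\pi/2,\pi/2]$, and put $z_j=\theta_j-\tilde\theta_j$. Then $|z_j-z_{j-1}|\le\pi$. By Lemma 1, $\|z_j(t_0)\|\le\varepsilon/2$ for $n\le j\le d$. After shifting $\tilde\theta$ by a multiple of $2\pi$, we therefore have

$$|z_j(t_0)|\le\varepsilon/2+\pi(n-j)_+\qquad(0\le j\le d).$$

For $t\ge t_0$, $z_0$ is constant and $\dot z_j=a_j(z_{j-1}-z_j)$ with $a_j\in[0,1]$. The functions

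$$V_j(t)=\varepsilon/2+\pi\,\mathbb E(n-j+\Pi_{t-t_0})_+$$

satisfy $\dot V_j=V_{j-1}-V_j\ge a_j(V_{j-1}-V_j)$. Applying (P) to $\pm z_j-V_j$ gives $|z_d|\le V_d$. For integer $K\ge0$ we have $\mathbb E(\Pi_x-K)_+\le x\,\mathbb P(\Pi_x\ge K)$. Hence, for large $C_4$,

$$|z_d(t_1)|\le\varepsilon/2+\pi d\,e^{-y^2/2d}\le\varepsilon.$$

If also $T_\varepsilon\le t_1$, then $\|\tilde\theta_d(t_1)-\theta_0\|\le2\varepsilon$. By independence, this event has probability $2\varepsilon/\pi$. The total failure probability is at most $\varepsilon/8+\varepsilon/20+2\varepsilon/\pi<\varepsilon$. ∎

The condition $\ln N=o(d)$ in the depth law cannot be weakened.

**Proposition.** *Fix $\gamma>0$ and $\varepsilon$. Join $\lceil e^{\gamma d}\rceil$ paths of length $d$ at the root. Then $\sigma T_\varepsilon\ge(1+\gamma/6-o(1))d$ with probability tending to one as $d\to\infty$.*

*Proof.* Put $x=\gamma d/6$. On one path, condition on $\|\varphi_1(0)-\pi\|\le e^{-5x}$, an event of probability $e^{-5x}/\pi$. Cut at node 1, and put $z_j=\theta_j-\tilde\theta_j$ with $z_j(0)=0$. On $[0,x]$ we have $|z_1|\le2e^{-4x}$, so Gronwall's inequality gives $|z_j|\le\delta:=2e^{-2x}$ for all $j\ge1$.

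By Lemma 5, all edges of the cut chain are captured at time $x$ with probability $1-o(1)$. Each $\tilde\varphi_j(x)$ has density at most $e^x$. So, with probability $1-o(1)$, none lies within $2\delta$ of the boundary of a window. The true edges $2,\dots,d$ are then captured in the same windows.

Apply (P) as above to nodes $1,\dots,d$, with $V_j=\delta+\mathbb E(2-j+\Pi_{t-x})_+$. This is allowed because $|\dot z_1|\le1$. It gives $z_d(t_1)=o(1)$ at $t_1=x+d-d^{2/3}$.

By Theorem 1(a) for the cut chain, $\|\tilde\theta_d(t_1)-\theta_1(0)\|\le1/2$ with probability at least $1/2$. When all these events occur, $\|\theta_d(t_1)-\theta_0\|>2$. The paths therefore remain unsynchronized at time $t_1$ independently, each with probability at least $ce^{-5x}$. There are at least $e^{6x}$ of them. ∎

For $\gamma<1$, keep one of these paths and attach all other nodes directly to the root. The new tree has the same $N$ and $d$. By (a) and (b), applied to its two parts, it converges in time $(1+o(1))d$. So no leading-order formula in $N$ and $d$ alone exists in this intermediate range.

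### 2.5. The shortest spanning tree compared with all networks

Let $D$ be the diameter of $G$ and $\rho\le D$ its radius. The shortest spanning tree of Ref. [3] is a breadth-first tree rooted at a center of $G$. It has depth $\rho$ and $R=1$. We now show that no scheme can avoid either term in its converging time.

**Theorem 2.** *For every coupling scheme on $G$ and every $t\ge0$,*

(a) $\mathbb P(\sigma T_\varepsilon\le D/8)\le\varepsilon/\pi+2e^{-D/16}$;

(b) $\mathbb P(\sigma T_\varepsilon\le t)\le\exp(-Ne^{-2t}/6)$.

For all-to-all coupling, a logarithmic bound follows from the growth rate of the order parameter [17]. That argument does not extend to general networks, since on a star $r$ becomes large in a time of order one. We use a packing argument instead, akin to those for cycles on a torus [18].

*Proof.* (a) Take nodes $u,v$ at distance $D$. Add an independent uniform angle $\alpha$ to the initial phases of all nodes at distance less than $D/2$ from $u$. The resulting solution $\tilde\theta$ has the same law as $\theta$.

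At time $D/8$, Lemma 1 shows that $\tilde\theta_u$ is within $\pi e^{-D/16}$ of $\theta_u+\alpha$, and that $\tilde\theta_v$ is within the same distance of $\theta_v$. So $\|\tilde\theta_u-\tilde\theta_v\|\le\varepsilon$ confines $\alpha$ to an arc of length $2\varepsilon+4\pi e^{-D/16}$ determined by $\theta$.

(b) By rotation invariance, fix $\theta_1(0)=0$. Let $x\in\mathbb R^{N-1}$ list the other initial phases, and put $F(x)=(\theta_i(t)-\theta_1(t))_{i\ge2}$. The vector field in (1) is 2-Lipschitz in the maximum norm, so $F$ is $2e^{2t}$-Lipschitz. Also, $F(x+2\pi z)=F(x)+2\pi z$ for $z\in\mathbb Z^{N-1}$.

Let $\Omega=F^{-1}([-\varepsilon,\varepsilon]^{N-1})$, a compact set which we may assume nonempty. If $\Delta(t)\le\varepsilon$, then $x$ lies in some translate $\Omega+2\pi z$. Hence

$$\mathbb P(T_\varepsilon\le t)\le|\Omega|/(2\pi)^{N-1}.$$

The images of distinct translates are at distance at least $2\pi-2\varepsilon$. The translates themselves are therefore at distance at least $b=(\pi-\varepsilon)e^{-2t}$. So the set $\Omega+(-b/2,b/2)^{N-1}$ has disjoint translates under $2\pi\mathbb Z^{N-1}$, and its volume is at most $(2\pi)^{N-1}$.

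The Brunn–Minkowski inequality, $|X+Y|^{1/n}\ge|X|^{1/n}+|Y|^{1/n}$ in $\mathbb R^n$ [19], now gives $|\Omega|^{1/(N-1)}\le2\pi-b$. Thus

$$\mathbb P(T_\varepsilon\le t)\le(1-b/2\pi)^{N-1}\le\exp(-Ne^{-2t}/6).\qquad∎$$

**Corollary.** *Fix $\varepsilon$ and take any sequence of connected graphs with $N\to\infty$. Let $T^*$ be the converging time of a shortest spanning tree, and let $T$ be that of any other coupling scheme. With probability at least $1-2\varepsilon-o(1)$,*

$$T^*\le(50+o(1))\,T.$$

*The following refinements each hold with the same probability.*

- *If $\ln N=o(\rho)$, then $\sigma T^*=(1+o(1))\rho$, and $50$ can be replaced by $8$.*
- *If $\rho=o(\ln N)$, then $\sigma T^*=(1+o(1))\ln N$, and $50$ can be replaced by $2$.*
- *In both cases, $50$ can be replaced by $1$ if the other scheme is an oriented spanning tree.*

*Proof.* By Theorem 2, outside an event of probability $\varepsilon/\pi+o(1)$,

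$$\sigma T\ge\max\{D/8,\ (\tfrac12-o(1))\ln N\}.$$

Indeed, when $D\le\sqrt{\ln N}$ the second term is the larger, and part (b) suffices. By Theorem 1(b), $\sigma T^*\le\ln N+6D+O(1)$ with probability at least $1-\varepsilon$. This gives the factor $2+48=50$. The refinements follow in the same way from Theorem 1(a)–(c), since every spanning tree has depth at least $\rho$. ∎

Lattices of fixed dimension belong to the first case. Barabási–Albert networks with at least two edges per new node have diameter $(1+o(1))\ln N/\ln\ln N$ with high probability [20], so they belong to the second. On their shortest spanning trees, the leading term of the converging time comes from the size.

## 3. Conclusion

Two factors set the time that an oriented tree needs to synchronize completely from random phases. The phase of the root travels down the tree at speed $\sigma$, which costs $d/\sigma$. Some node starts very close to an unstable trajectory, which costs $(\ln N)/\sigma$. When one cost dominates, it gives the converging time to leading order. In particular, the depth law proposed in Ref. [3] holds for all trees exactly in the range $\ln N=o(d)$.

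Both costs arise in every network with bounded input strength. The best possible converging time on a graph is therefore of order $(\rho+\ln N)/\sigma$, and the shortest spanning tree attains this order while keeping $R=1$. Our proofs concern identical oscillators with sinusoidal coupling. We do not claim that the factors $50$, $8$ and $2$, or the error term $\sqrt{dL}$, are optimal.
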